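\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\gal}{\operatorname{Gal}(\overline{\q}/\q)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\gt}{\mathcal{GT}}
\newcommand{\gtz}{\mathcal{GT}_{\!1}}
\newcommand{\gb}{\overline{G}}
\newcommand{\pairs}{\mathscr{P}}
\newcommand{\pc}{\mathscr{P}_c}
\newcommand{\s}{\mathscr{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\newtheoremstyle{dash}{}{}{\itshape}{}{\scshape}{~--}{ }%
  {\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{dash}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
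\numberwithin{equation}{section}

\title[$\gt$ of a simple group]{The Grothendieck-Teichm\"uller group of a
  finite simple group, by a change of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillot has attached a group~$\gtz(G)$ to every finite group~$G$. For~$G$
simple and non-abelian, he has shown that it is isomorphic to an explicit
group~$\s(G)$ of permutations of the conjugacy classes of generating pairs.
We give a short, self-contained proof of this theorem, in which the inverse
isomorphism is simply written down: an element of~$\s(G)$ turns one system of
coordinates on a certain group~$\gb$ into another, and the change of
coordinates is the required automorphism. We then recover the list of possible
composition factors of~$\gtz(G)$.
\end{abstract}

\maketitle

\section{Introduction}

Let~$G$ be a finite group, let~$F_2$ be free on~$x$ and~$y$, and let~$\gb$ be
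the quotient of~$F_2$ by the intersection of the kernels of all the surjective
homomorphisms $F_2 \to G$. Two automorphisms of~$\gb$ are singled out:
\[ \theta \colon (x, y) \mapsto (y, x) \, , \qquad
   \delta \colon (x, y) \mapsto (y^{-1}x^{-1}, y) \, . \]
Following Guillot~\cite{gui-main}, let~$\gtz(G)$ be the subgroup
of~$\Out(\gb)$ formed by the classes of those~$\phi \in \Aut(\gb)$ such that
\begin{enumerate}
\item $\phi(x)$ and~$x$ are conjugate,
\item the class of~$\phi$ centralizes the classes of~$\theta$ and~$\delta$.
\end{enumerate}
Allowing~$\phi(x)$ in~(1) to be conjugate to~$x^k$, with~$k$ prime to~$|\gb|$,
gives the {\em Grothendieck-Teichm\"uller group}~$\gt(G)$. These groups owe
their interest to the embedding of~$\gal$ into the inverse limit of
the~$\gt(G)$, see~\cite{gui-survey}.

The group~$\gb$ is very large (of order~$60^{19}$ for~$G = A_5$,
see~\cite{jones}), so one wants a description in terms of~$G$ alone. Let~$\pc$
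be the set of generating pairs of~$G$ up to simultaneous conjugation, and
write~$[g, h]$ for the class of~$(g, h)$. The {\em type} of~$[g, h]$ is the
ordered pair formed by the conjugacy class of~$g$ and that of~$h$.
Define~$\s(G)$ to be the group of permutations of~$\pc$ which send each element
to an element of the same type, and which commute with the natural action
of~$\Out(G)$ and with the two maps
\begin{equation} \label{eq-two-maps}
 [g, h] \mapsto [h, g] \, , \qquad [g, h] \mapsto [h^{-1}g^{-1}, h] \, .
\end{equation}
There is a natural homomorphism $\gtz(G) \to \s(G)$, recalled
in~\S\ref{subsec-action}. The main theorem of~\cite{gui-main} (Theorem~4.9
there) is the following.

\begin{thm}[Guillot] \label{thm-main}
For every finite, non-abelian simple group~$G$, the homomorphism
$\gtz(G) \to \s(G)$ is bijective.
\end{thm}

Our purpose is to give a simpler proof.

\[ \star \star \star \]

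The only earlier proof known to us is the original one; the
sequel~\cite{gui-psl} adopts the permutation group as its definition
of~$\gtz(G)$. In~\cite[\S4]{gui-main}, representatives are chosen for the~$r$
orbits of~$\Aut(G)$ on generating pairs, an action of~$\Out(\gb)$ on~$\pc$ is
assembled from a cocycle, and the effect of~$\theta$ and~$\delta$ is worked out
from it. The isomorphism~$\gb \cong G^r$ and the list of normal subgroups
of~$G^r$ are quoted from~\cite{jones}. They are used to identify $\Out(G^r)$
with the wreath product~$\Out(G) \wr S_r$, and to show that the action is
faithful. The centralizer of~$\Out(G)$ in the symmetric group of~$\pc$ is then
identified with the same wreath product, and surjectivity comes from a
comparison of orders.

Of this list we keep only the isomorphism~$\gb \cong G^r$, which we prove in a
few lines. The point is that {\em every} choice of representatives gives such
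an isomorphism. An element of~$\s(G)$ transforms one choice into another, so it
provides two isomorphisms $\bp, \bq \colon \gb \to G^r$, and its preimage
in~$\gtz(G)$ is the class of
\[ \bq^{-1} \circ \bp \, . \]
Thus we need no cocycle, no description of the normal subgroups or the
automorphisms of~$G^r$, no wreath product and no counting.

The ingredients are classical. The isomorphism~$\gb \cong G^r$ goes back to
P.~Hall~\cite{hall}, and we prove it by a well-known commutator trick. Letting
automorphisms act on surjections by precomposition is standard in the theory of
$T$-systems (see~\cite{nn} and~\cite[\S7]{jones}); for the action on conjugacy
classes of surjections see for example~\cite{cd}. Closest in spirit to our
argument is the way Lubotzky~\cite{lub} uses Hall's result to realize
$\Aut(G)$-equivariant functions of generating pairs by words. Finally, checking
condition~(1) one coordinate at a time is done already in~\cite{gui-main}.

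\[ \star \star \star \]

Section~\ref{sec-generalities} defines the homomorphism, for any finite~$G$.
Section~\ref{sec-simple} proves Theorem~\ref{thm-main}, and then derives its
principal consequence \cite[Theorem~1.2]{gui-main}:

\begin{thm}[Guillot] \label{thm-factors}
Let~$G$ be a finite, non-abelian simple group whose conjugacy classes have at
most~$m$ elements. Every composition factor of~$\gtz(G)$ is~$C_2$, or~$C_3$, or
a subquotient of~$\Out(G)$, or an alternating group~$A_n$ with
$n \le m^2/|G|$.
\end{thm}

None of the works cited is needed for the proofs.

\section{Generalities} \label{sec-generalities}

In this section~$G$ is any finite group. We write~$a \sim b$ for conjugacy
and~$c_a$ for the inner automorphism~$u \mapsto aua^{-1}$.

\subsection{The group~$\gb$} \label{subsec-gb}

Let~$\pairs$ be the set of surjective homomorphisms $p \colon \gb \to G$. Every
surjection~$F_2 \to G$ factors through~$\gb$, so $p \mapsto (p(x), p(y))$
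identifies~$\pairs$ with the set of generating pairs of~$G$. We write~$[p]$ for
the element $[p(x), p(y)]$ of~$\pc$. The group~$\Aut(G)$ acts on~$\pairs$ by
$p \mapsto \alpha \circ p$, and two elements of~$\pairs$ are in the same orbit
exactly when they have the same kernel.

A {\em transversal} is a list $\bp = (p_1, \ldots, p_r)$ containing exactly one
element from each of these orbits. We also view it as a homomorphism
\[ \bp \colon \gb \longrightarrow G^r \, , \qquad
   w \mapsto (p_1(w), \ldots, p_r(w)) \, . \]
Its kernel is the intersection of the kernels of all the elements of~$\pairs$,
which is trivial by the definition of~$\gb$. So~$\bp$ is injective, and~$\gb$
is finite.

\subsection{The automorphisms~$\theta$ and~$\delta$} \label{subsec-theta}

The formulae for~$\theta$ and~$\delta$ define automorphisms of~$F_2$. They
descend to~$\gb$, because~$\Aut(F_2)$ permutes the kernels of the
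surjections~$F_2 \to G$. We have~$\theta^2 = 1$ and~$\delta^2 = c_{y^{-1}}$,
while $\delta \circ \theta$ permutes~$x$, $y$, $y^{-1}x^{-1}$ cyclically. Hence
the classes of~$\theta$ and~$\delta$ in~$\Out(\gb)$ are their own inverses, and
they generate a quotient of~$S_3$.

\subsection{An action of~$\Out(\gb)$ on~$\pc$} \label{subsec-action}

For~$\phi \in \Aut(\gb)$ put
\[ \phi \cdot [p] = [p \circ \phi^{-1}] \, . \]
Composition on the right commutes with composition on the left, so this is a
well-defined action on~$\pc$, commuting with that of~$\Out(G)$. Inner
automorphisms act trivially, since $p \circ c_w = c_{p(w)} \circ p$. We obtain
a homomorphism~$\rho$ from~$\Out(\gb)$ to the symmetric group of~$\pc$.
Evaluating at~$x$ and~$y$ shows that~$\rho(\theta)$ and~$\rho(\delta)$ are the
two maps~\eqref{eq-two-maps}.

If~$\phi$ represents an element of~$\gtz(G)$, then~$\rho(\phi)$ commutes with
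these two maps. Moreover $\phi(x) \sim x$ and
$\phi(y) = \phi\theta(x) \sim \theta\phi(x) \sim y$, so~$\rho(\phi)$ preserves
types. Therefore~$\rho$ restricts to a homomorphism
\[ \gtz(G) \longrightarrow \s(G) \, , \]
which is the one in Theorem~\ref{thm-main}.

\begin{rmk}
This is the same homomorphism as in~\cite[\S4.2]{gui-main}. There a transversal
is fixed, $\sigma \in S_r$ and~$\phi_i \in \Aut(G)$ are defined by
$p_{\sigma(i)} \circ \phi = \phi_i \circ p_i$, and~$\phi$ is made to
send~$[\alpha \circ p_i]$ to $[\alpha \circ \phi_i^{-1} \circ p_{\sigma(i)}]$.
But $\phi_i^{-1} \circ p_{\sigma(i)} = p_i \circ \phi^{-1}$.
\end{rmk}

\section{The case of simple groups} \label{sec-simple}

From now on~$G$ is simple and non-abelian.

\subsection{Coordinates on~$\gb$}

\begin{lem}[Hall] \label{lem-hall}
Every transversal $\bp \colon \gb \to G^r$ is an isomorphism.
\end{lem}

\begin{proof}
We have seen that~$\bp$ is injective. Fix~$i$, and call a normal subgroup~$A$
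of~$\gb$ {\em large} if~$p_i(A) = G$. If~$A$ and~$B$ are large then so
is~$A \cap B$: it contains all commutators of elements of~$A$ with elements
of~$B$, and~$G$ is generated by its commutators. For~$j \ne i$, the subgroups
$\ker p_j$ and~$\ker p_i$ are distinct and have the same order. Thus
$p_i(\ker p_j)$ is a non-trivial normal subgroup of~$G$, and~$\ker p_j$ is
large. It follows that $\bigcap_{j \ne i} \ker p_j$ is large, which says that
the image of~$\bp$ contains the $i$-th factor of~$G^r$.
\end{proof}

\subsection{The isomorphism with~$\s(G)$}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix a transversal~$\bp$.

\smallskip
\noindent{\em Step 1: $\rho$ is injective on~$\Out(\gb)$.} If~$\phi$ acts
trivially on~$\pc$, there are~$g_i \in G$ with
$p_i \circ \phi^{-1} = c_{g_i} \circ p_i$ for all~$i$.
Put~$w = \bp^{-1}(g_1, \ldots, g_r)$. Then
$\bp \circ \phi^{-1} = \bp \circ c_w$, so~$\phi$ is inner.

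\smallskip
\noindent{\em Step 2: every permutation~$s$ of~$\pc$ commuting with~$\Out(G)$
is of the form~$\rho(\phi)$.} Choose~$q_i \in \pairs$ with~$[q_i] = s[p_i]$.
As~$s$ permutes the $\Out(G)$-orbits, the list $\bq = (q_1, \ldots, q_r)$ is
again a transversal. By Lemma~\ref{lem-hall},
\[ \phi = \bq^{-1} \circ \bp \]
is an automorphism of~$\gb$. It satisfies $p_i \circ \phi^{-1} = q_i$,
so~$\rho(\phi)$ and~$s$ agree on each~$[p_i]$. Both commute with~$\Out(G)$, so
they agree everywhere.

\smallskip
\noindent{\em Step 3: if~$s \in \s(G)$, then the class of this~$\phi$ lies
in~$\gtz(G)$.} Since~$s$ commutes with~$\rho(\theta)$ and~$\rho(\delta)$,
Step~1 gives condition~(2). Since~$s$ preserves types, $p_i(x) \sim q_i(x)$ for
all~$i$, that is, $\bp(x) \sim \bq(x)$ in~$G^r$. Applying~$\bq^{-1}$ gives
$\phi(x) \sim x$, which is condition~(1).
\end{proof}

\begin{rmk}
The same argument describes all of~$\gt(G)$. For~$\phi$ and~$s$ as in Step~2,
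we have~$\phi(x) \sim x^k$ if and only if~$g \sim (g')^k$ whenever
$s[g, h] = [g', h']$. Indeed, for ``only if'' apply~$p \circ \phi^{-1}$ to the
relation $\phi(x) \sim x^k$, for each~$p \in \pairs$; for ``if''
apply~$\bq^{-1}$ to $\bp(x) \sim \bq(x)^k$. So~$\rho$ identifies~$\gt(G)$ with
the group of permutations of~$\pc$ which commute with~$\Out(G)$ and with the
maps~\eqref{eq-two-maps}, and which have this property for some~$k$ prime
to~$|\gb|$.
\end{rmk}

\subsection{Composition factors}

The next argument is a shortened form of the one in~\cite[\S4.4]{gui-main}.

\begin{proof}[Proof of Theorem~\ref{thm-factors}]
By Theorem~\ref{thm-main} we may work with~$\s(G)$.
By~\S\ref{subsec-theta} and~\S\ref{subsec-action}, the group
$H = \Out(G) \times S_3$ acts on~$\pc$, and~$\s(G)$ consists of the
type-preserving permutations which commute with~$H$. In particular~$\s(G)$ acts
on the set of $H$-orbits. Let~$K$ be the kernel of this action and~$Q$ its
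image. It suffices to treat the composition factors of~$K$ and of~$Q$.

The automorphism group of a transitive $H$-set~$H/U$ is~$N_H(U)/U$, so~$K$
embeds in a direct product of subquotients of~$H$. Now a simple subquotient of
a product~$A \times B$ of finite groups is a subquotient of~$A$ or of~$B$, by
the Jordan-H\"older theorem, because any subgroup of~$A \times B$ is an
extension of a subgroup of~$B$ by a subgroup of~$A$. Hence each composition
factor of~$K$ is a subquotient of~$H$, and then of~$\Out(G)$ or of~$S_3$. In
the last case it is~$C_2$ or~$C_3$.

Suppose that~$s \in \s(G)$ takes an $H$-orbit~$X$ to another one~$X'$. The
permutation equal to~$s$ on~$X$, to~$s^{-1}$ on~$X'$ and to the identity
elsewhere belongs to~$\s(G)$, and its image in~$Q$ is the transposition of~$X$
and~$X'$. Therefore~$Q$ is the product of the full symmetric groups on its
orbits. If~$\{X_1, \ldots, X_n\}$ is such an orbit and~$t \in X_1$, then
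each~$X_j$ contains an element of the same type as~$t$. There are at most~$m^2$
generating pairs of this type, and~$G$ acts freely on them by conjugation since
its centre is trivial. Thus~$n \le m^2/|G|$. Finally, every composition factor
of~$S_n$ is~$C_2$, $C_3$ or~$A_n$.
\end{proof}

\section{Concluding comments}

The proof of Theorem~\ref{thm-main} uses the hypothesis on~$G$ only through
Lemma~\ref{lem-hall}. Some hypothesis is necessary, since the computations
in~\cite[\S5.4]{gui-main} include $2$-groups for which~$\gtz(G)$ and~$\s(G)$
have different orders. The classification of finite simple groups plays no
role. We have not even assumed that~$G$ has a generating pair: if it had none,
then~$r$ would be~$0$, and~$\gb$, $\gtz(G)$ and~$\s(G)$ would be trivial.

The proof also tells how to pass from a computed element~$s \in \s(G)$ back to
an automorphism. Realize~$\gb$ as~$G^r$ by means of a transversal, so that
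$x = (x_1, \ldots, x_r)$ and $y = (y_1, \ldots, y_r)$, and write
$s[x_i, y_i] = [x_i', y_i']$. Then~$s$ corresponds to the class of the
automorphism which sends $(x_1', \ldots, x_r')$ to~$x$ and
$(y_1', \ldots, y_r')$ to~$y$.

\begin{thebibliography}{Gui14b}

\bibitem[CD17]{cd}
William~Y. Chen and Pierre Deligne, \emph{Arithmetic monodromy actions on
pro-metabelian fundamental groups of once-punctured elliptic curves},
arXiv:1710.05532.

\bibitem[Gui14a]{gui-survey}
Pierre Guillot, \emph{An elementary approach to dessins d'enfants and the
Grothendieck-Teichm\"uller group}, Enseign. Math. \textbf{60} (2014), 293--375.

\bibitem[Gui14b]{gui-main}
Pierre Guillot, \emph{The Grothendieck-Teichm\"uller group of a finite group
and $G$-dessins d'enfants}, arXiv:1407.3112.

\bibitem[Gui16]{gui-psl}
Pierre Guillot, \emph{The Grothendieck-Teichm\"uller group of $PSL(2,q)$},
arXiv:1604.04415.

\bibitem[Hal36]{hall}
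Philip Hall, \emph{The Eulerian functions of a group}, Quart. J. Math.
\textbf{7} (1936), 134--151.

\bibitem[Jon14]{jones}
Gareth~A. Jones, \emph{Regular dessins with a given automorphism group},
Contemp. Math. \textbf{629} (2014), 245--260.

\bibitem[Lub12]{lub}
Alexander Lubotzky, \emph{Images of word maps in finite simple groups},
arXiv:1211.6575.

\bibitem[NN51]{nn}
B.~H. Neumann and Hanna Neumann, \emph{Zwei Klassen charakteristischer
Untergruppen und ihre Faktorgruppen}, Math. Nachr. \textbf{4} (1951), 106--125.

\end{thebibliography}

\end{document}
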